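# Exact fluctuation spectrum and quantum stability of the bright soliton in a one-dimensional Bose-Einstein system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaduri *et al.* (J. Phys. A **34**, 6553 (2001)) studied the bright soliton of a one-dimensional Bose system with an attractive sixth-degree interaction, and left its quantum stability open. We solve the equations for small fluctuations about this soliton exactly in terms of ${}_4F_3$ functions, although the field equation is not integrable. The fluctuation determinant is a product of gamma functions, the reflection probability at wave number $k$ is $\mathrm{sech}^2\pi k$, and the zero-point energy reduces to a single integral. We then prove that the renormalized $N$-boson Hamiltonian is bounded below for every $N$, with $\ln(E_N/E_3)=8N^2/(\sqrt3\pi)+O(N^{3/2})$. This establishes a law predicted by Sekino and Nishida. The exact zero-point energy gives a one-sided bound at the next order, with an explicit positive coefficient of $N$.

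## I. Introduction

A Gross-Pitaevskii functional with a sixth-degree interaction was proposed for repulsive bosons in one dimension by Kolomeisky *et al.* [1]. Bhaduri *et al.* [2] considered the attractive case, which describes a three-body force. It has a bright soliton of zero energy and arbitrary width. Unable to solve the fluctuation equation, they argued variationally that one mode grows exponentially, and asked whether quantization removes the instability.

The qualitative classical picture is well understood. The soliton lies at the threshold of collapse [3], but it has no exponentially growing mode, and its generalized zero modes form a six-dimensional space [4]. Perelman [5] excluded nonzero eigenvalues and threshold resonances, and Chang *et al.* [6] analyzed the spectrum for all power nonlinearities. Explicit modes at all frequencies are known for the integrable fourth-degree interaction [7]. To our knowledge they have not been found for the sixth-degree one.

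The quantum problem was taken up by Sekino and Nishida [8], following the work of Hammer and Son [9] in two dimensions. By inserting a running coupling into the classical functional, they predicted that $\ln(E_N/E_3)\simeq 8N^2/(\sqrt3\pi)$, where $E_N$ is the ground-state energy of $N$ bosons. They expected a correction of order $N$ but did not calculate it. In two dimensions, Petrov [10] found the analogous correction numerically within Bogoliubov theory, and Frank and Seiringer [11] recently proved the leading term, without an error estimate. In one dimension, the rigorous results known to us concern regular potentials in a mean-field scaling [12].

In this paper we first obtain the fluctuation modes, their determinant and their scattering amplitudes in closed form. We then prove that, as $N\to\infty$,

$$
c_0\left[N^2+(1+8J)N\right]-o(N)\;\le\;\ln\frac{E_N}{E_3}\;\le\;c_0N^2+CN^{3/2},\qquad c_0=\frac{8}{\sqrt3\,\pi}. \tag{1}
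$$

The right-hand inequality holds for every $N\ge3$, and $C$ will always denote a constant independent of $N$. The number $J$ comes from the exact solution. In terms of the Bessel function $K_2$,

$$
J=\frac1{2\pi}\int_0^\infty\frac{dw}{w}\,K_2(w)\left(\frac w2-\tanh\frac w2\right),\qquad \frac1{64}<J<\frac1{32}. \tag{2}
$$

Section II sets up the fluctuation equations, and Sec. III solves them. Section IV defines the quantum Hamiltonian and proves Eq. (1).

## II. Equations of Motion

In units $\hbar=2m=1$, the field equation of Ref. [2] is

$$
i\dot\Phi=-\Phi''+g\pi^2|\Phi|^4\Phi,\qquad g<0 . \tag{3}
$$

For $N^2|g|=3/4$ it has the bright soliton $\Phi=\sqrt N\,u_0\,e^{it/4}$, where

$$
u_0=(\pi\cosh x)^{-1/2},\qquad -u_0''-\tfrac{3\pi^2}{4}u_0^5=-\tfrac14u_0 . \tag{4}
$$

We have fixed the width by scaling. The profile satisfies $\int u_0^2=1$, $\int u_0'^2=1/8$ and $\int u_0^6=1/(2\pi^2)$. It saturates the sharp inequality [3,13]

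$$
\int|\eta|^6dx\le\frac4{\pi^2}\,\|\eta'\|^2\|\eta\|^4,\qquad \eta\in H^1(\mathbb R). \tag{5}
$$

Let $s=\mathrm{sech}^2x$ and $h=-\partial^2+1/4$. Adding a small term $e^{it/4}(ue^{-i\omega t}+v^*e^{i\omega^*t})$ to the soliton gives

$$
(h-\omega\sigma_3-W)\binom uv=0,\qquad W=\frac s4\begin{pmatrix}9&6\\6&9\end{pmatrix}. \tag{6}
$$

For $\omega\neq0$, this is equivalent to $u+v=f$ and $u-v=L_+f/\omega$, with

$$
L_-L_+f=\omega^2f,\qquad L_-=h-\tfrac34s,\qquad L_+=h-\tfrac{15}4s . \tag{7}
$$

The product $L_-L_+$ is the operator $A$ of Ref. [2], where it was taken to be Hermitian. It is not, because its factors do not commute. A negative expectation value therefore does not imply a negative eigenvalue.

It is useful to introduce $S=\partial+\frac12\tanh x$, which annihilates $u_0$. Then $L_-=S^\dagger S$ and $SS^\dagger=h+s/4$, so $L_-\ge1/4$ on the orthogonal complement $u_0^\perp$. We will also use the fact that $L_+\ge0$ as a form on $u_0^\perp$ [4].

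Finally, we define the Fredholm determinant

$$
D(\omega)=\det\left[1-(h-\omega\sigma_3)^{-1}W\right]. \tag{8}
$$

It is analytic in the plane cut along real $|\omega|\ge1/4$. Its zeros there are the eigenfrequencies, counted with algebraic multiplicity.

## III. Small Fluctuations: Exact Results

### A. Reduction to a hypergeometric equation

We begin with the identity

$$
SL_+S^\dagger=S^{\dagger2}S^2, \tag{9}
$$

which is a case of the mirror identity of Chang *et al.* [6]. To check it, put $h_0=-\partial^2+\frac14\tanh^2x$. Then $S^\dagger S=h_0-s/2$, $SS^\dagger=h_0+s/2$ and $L_+=S^\dagger S-3s$. The difference between the two sides is

$$
(h_0s+sh_0)-(3SsS^\dagger-S^\dagger sS),
$$

and each bracket equals $-2\partial s\partial-s''+\frac12s\tanh^2x$.

The special feature of the sixth-degree interaction is that the right side of Eq. (9) contains only $S$ and $S^\dagger$. If $S^2S^{\dagger2}\chi=\omega^2\chi$, then

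$$
L_-L_+S^{\dagger3}\chi=S^\dagger(SL_+S^\dagger)S^{\dagger2}\chi=\omega^2S^{\dagger3}\chi .
$$

Now $S=\cosh^{-1/2}x\;\partial\,\cosh^{1/2}x$ and $S^\dagger=-\cosh^{1/2}x\;\partial\,\cosh^{-1/2}x$. Setting $\chi=\phi\cosh^{1/2}x$, we find that $f=\phi'''\cosh^{1/2}x$ solves Eq. (7) whenever

$$
(\phi''\cosh x)''=\omega^2\phi\cosh x . \tag{10}
$$

Define $p=\sqrt{1/4-\omega}$ and $q=\sqrt{1/4+\omega}$, with positive real parts in the cut plane. Let $\kappa$ and $\nu$ run over the four exponents $\pm p,\pm q$. We assume for now that no two exponents differ by an integer. In terms of $P(z)=(z^2-\frac14)^2-\omega^2=\prod_\nu(z-\nu)$, Eq. (10) reads

$$
e^{x}P(\partial+\tfrac12)\phi+e^{-x}P(\partial-\tfrac12)\phi=0 .
$$

The series $\phi=\sum_{j\ge0}d_je^{(\kappa+1/2+2j)x}$ thus obeys the two-term recursion $P(\kappa+2j+2)d_{j+1}=-P(\kappa+2j+1)d_j$. Its sum is

$$
\phi_\kappa(x)=e^{(\kappa+1/2)x}\;{}_4F_3\!\left(\Big\{\tfrac{1+\kappa-\nu}2\Big\}_{\nu};\ \Big\{1+\tfrac{\kappa-\nu}2\Big\}_{\nu\ne\kappa};\ -e^{2x}\right). \tag{11}
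$$

This continues analytically to all real $x$. A basis of solutions of Eq. (7) is therefore

$$
F_\kappa(x)=\frac{(2\cosh x)^{1/2}}{(\kappa+\frac12)^3}\,\phi_\kappa'''(x)=e^{\kappa x}\left[1+O(e^{2x})\right]\quad(x\to-\infty). \tag{12}
$$

### B. Connection coefficients

By parity, $F_{-\nu}(-x)$ is also a solution, and it behaves as $e^{\nu x}$ when $x\to+\infty$. We relate the two bases by a standard formula [14]. In the expansion of ${}_4F_3(a;b;-e^{2x})$ at $x=+\infty$, the series beginning with $e^{-2a_jx}$ has the coefficient

$$
\prod_{l\ne j}\frac{\Gamma(a_l-a_j)}{\Gamma(a_l)}\;\prod_l\frac{\Gamma(b_l)}{\Gamma(b_l-a_j)} .
$$

Applying this to Eq. (11), differentiating three times, and using $\Gamma(\frac12+z)\Gamma(\frac12-z)=\pi/\cos\pi z$, we get

$$
F_\kappa(x)=\sum_\nu M_{\kappa\nu}F_{-\nu}(-x),\qquad
M_{\kappa\nu}=\left(\frac{\nu-\frac12}{\kappa+\frac12}\right)^{3}\frac{\pi\,\alpha_\kappa\beta_\nu}{\cos\frac{\pi(\kappa-\nu)}2}, \tag{13}
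$$

where

$$
\alpha_\kappa=\frac{\prod_{\nu\ne\kappa}\Gamma(1+\frac{\kappa-\nu}2)}{\prod_\nu\Gamma(\frac{1+\kappa-\nu}2)},\qquad
\beta_\kappa=\frac{\prod_{\nu\ne\kappa}\Gamma(\frac{\kappa-\nu}2)}{\prod_\nu\Gamma(\frac{1+\kappa-\nu}2)} .
$$

The results are most simply written in terms of

$$
G(z)=\frac{\Gamma(z)\Gamma(z+1)}{\Gamma(z+\frac12)^2},\qquad r(z)=\frac{z-\frac12}{z+\frac12},\qquad \sigma=\frac{q+p}2,\qquad\delta=\frac{q-p}2 .
$$

The reflection formula gives $G(z)G(-z)=-\cot^2\pi z$. From Eq. (13) we read off

$$
\begin{aligned}
M_{pp}&=r(p)^3G(p)G(\sigma)G(-\delta),\\
M_{qq}&=r(q)^3G(q)G(\sigma)G(\delta),\\
M_{pq}M_{qp}&=M_{pp}M_{qq}\sec^2\pi\delta .
\end{aligned}\tag{14}
$$

### C. The fluctuation determinant

We will now show that, throughout the cut plane,

$$
D(\omega)=\left[r(p)\,r(q)\right]^3\,G(p)\,G(q)\,G\!\left(\frac{p+q}2\right)^{2}. \tag{15}
$$

Take $\omega$ imaginary, so that $\mathrm{Re}\,p=\mathrm{Re}\,q>0$. The functions $F_p$ and $F_q$ give the solutions of Eq. (6) that behave as $e^{px}(1,0)$ and $e^{qx}(0,1)$ at $-\infty$. We use the matrix Jost-Pais formula [15], which holds for integrable $W$. It says that $D$ is the determinant of the $2\times2$ matrix of coefficients of these same two exponentials at $+\infty$. Hence

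$$
D=M_{pp}M_{qq}-M_{pq}M_{qp}=-M_{pp}M_{qq}\tan^2\pi\delta .
$$

The tangent cancels against $G(\delta)G(-\delta)$, which gives Eq. (15). Both sides are analytic, so the formula extends to the whole cut plane.

The function $G$ has neither zeros nor poles in the right half-plane. The only zero of $D$ is therefore at the origin, where $D\simeq-(\pi/2)^4\omega^6$. This agrees with the count of zero modes in Ref. [4]. As a further check, Eq. (15) gives $\ln D\simeq-\frac94(1/p+1/q)$ at large imaginary $\omega$, which is the first Born term of Eq. (8).

### D. Scattering from the soliton

Let $\omega=1/4+k^2$ with $k>0$. Then $p=-ik$, $q=\sqrt{k^2+1/2}$ and $\delta=\sigma^*$. Negative frequencies follow by exchanging $u$ and $v$. Equation (14) shows that $M_{qq}>0$, and the combination

$$
f=F_p-\frac{M_{pq}}{M_{qq}}F_q
$$

is bounded at both ends. It behaves as $e^{-ikx}$ at $-\infty$ and as $(e^{-ikx}+Re^{ikx})/T$ at $+\infty$, where $T$ and $R$ are the transmission and reflection amplitudes. Equation (13) gives

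$$
\frac1T=M_{pp}-\frac{M_{pq}M_{qp}}{M_{qq}},\qquad
\frac RT=M_{p,-p}-\frac{M_{pq}M_{q,-p}}{M_{qq}}=-\pi\alpha_p\beta_{-p}\left(\sec\pi p-\sec\pi\sigma\sec\pi\delta\right).
$$

By the reflection formula, $\pi\alpha_p\beta_{-p}=\cot\pi p\,\cot\pi\sigma\,\cot\pi\delta$. Since $p=\sigma-\delta$, the last bracket equals $-\tan\pi\sigma\tan\pi\delta\,\sec\pi p$. Thus $R/T=1/\sin\pi p$, and

$$
T=\left(\frac{2ik-1}{2ik+1}\right)^{3}\frac{G\big(\frac{q+ik}2\big)}{G(-ik)\,G\big(\frac{q-ik}2\big)},\qquad R=\frac{iT}{\sinh\pi k}. \tag{16}
$$

These formulas extend by continuity to the values of $k$ for which $2q$ is an integer. Because $|G(-ik)|=\coth\pi k$, we obtain

$$
|T|^2=\tanh^2\pi k,\qquad |R|^2=\mathrm{sech}^2\pi k . \tag{17}
$$

The two probabilities add up to one, as they must.

Perelman's results [5] can be read off from this solution. An embedded eigenfunction would have to be a multiple of $F_q$, which grows at $+\infty$ since $M_{qq}\neq0$. At the threshold $k=0$, the only solution that is bounded at $-\infty$ and free of exponential growth is the limit of $f$. It grows as $-2x/\pi$, so there is no threshold resonance.

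### E. Zero-point energy

The quantized fluctuations are described by the Bogoliubov Hamiltonian

$$
H_B=\int dx\left[b^\dagger\big(h-\tfrac94s\big)b-\tfrac34s\,\big(b^{\dagger2}+b^2\big)\right], \tag{18}
$$

where the Bose field $b(x)$ contains only modes orthogonal to $u_0$. We will show that its one-loop energy is

$$
E_B=-\tfrac12-J, \tag{19}
$$

and that there are states with finitely many quanta whose energy is below $E_B+\epsilon$, for any $\epsilon>0$.

First keep only the modes in a finite-dimensional space $V\subset u_0^\perp$ spanned by real Schwartz functions, and project all operators onto $V$. With $b=(b_1+ib_2)/\sqrt2$,

$$
H_B=\tfrac12\left(b_1\!\cdot\! L_+b_1+b_2\!\cdot\! L_-b_2\right)-\tfrac14\mathrm{Tr}(L_++L_-).
$$

This is a set of oscillators, and the infimum of its energy over states with finitely many quanta is

$$
e_V=\tfrac12\mathrm{Tr}\left[(L_-^{1/2}L_+L_-^{1/2})^{1/2}-L_-+\tfrac32s\right].
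$$

Put $Q_y=L_-/(L_-^2+y^2)$ and $X_y=3Q_y^{1/2}sQ_y^{1/2}$. Since $L_+=L_--3s\ge0$ on $V$, we have $0\le X_y<1$. The integrals $\int_0^\infty\ln\frac{a^2+y^2}{a'^2+y^2}\,dy=\pi(a-a')$ and $\int_0^\infty Q_y\,dy=\pi/2$ give

$$
e_V=\frac1{2\pi}\int_0^\infty dy\,\left[\ln\det(1-X_y)+\mathrm{Tr}X_y\right]. \tag{20}
$$

The one-loop energy $E_B$ is defined as this integral with the unprojected operators. No projection off $u_0$ is needed, since $Q_yu_0=0$.

Now let $V$ increase so that the union of the spaces is a core for $L_-$ on $u_0^\perp$. The projected $L_-$ then converges in the strong resolvent sense, so $X_y$ converges strongly. The integrand of Eq. (20) is $-\sum_{j\ge2}\mathrm{Tr}X_y^j/j$. Traces of positive operators are lower semicontinuous under strong convergence, so Fatou's lemma gives

$$
\inf_V e_V\le E_B . \tag{21}
$$

To evaluate $E_B$ we use the Pöschl-Teller determinant

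$$
\det\left[1-\ell(\ell+1)(-\partial^2+z^2)^{-1}s\right]=\frac{\Gamma(z)\Gamma(z+1)}{\Gamma(z-\ell)\Gamma(z+\ell+1)}, \tag{22}
$$

which equals $r(z)G(z)$ at $\ell=1/2$. Splitting $W=\frac34s+\frac32s\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ in Eq. (8) gives

$$
D(iy)=r(p)G(p)\,r(q)G(q)\,\det(1-X_y).
$$

Set $y=\frac14\sinh2\theta$, so that $q=p^*=\frac12(\cosh\theta+i\sinh\theta)$. Then $\sigma=\frac12\cosh\theta$ and $r(p)r(q)=\tanh^2(\theta/2)$. Equation (15) now yields

$$
\det(1-X_y)=\tanh^4(\theta/2)\,G(\sigma)^2 .
$$

Differentiating Eq. (22) at $\ell=1/2$ gives $\mathrm{Tr}[s(L_-+iy)^{-1}]=q/(iy)$, and hence $\mathrm{Tr}X_y=3/\cosh\theta$. Therefore

$$
E_B=\frac1{\pi}\int_0^\infty\!\Big[\ln\tanh\frac\theta2+\frac1{\cosh\theta}\Big]\cosh2\theta\,d\theta
+\frac1{2\pi}\int_0^\infty\!\Big[\ln G(\sigma)-\frac1{4\sigma}\Big]\cosh2\theta\,d\theta .
$$

Integration by parts turns the first term into $-\pi^{-1}\int_0^\infty\mathrm{sech}\,\theta\,d\theta=-1/2$. In the second we insert Malmstén's formula for $\ln\Gamma$, which gives

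$$
\ln G(\sigma)=\int_0^\infty\frac{dw}{w}\,e^{-2\sigma w}\tanh\frac w2 .
$$

Since $\int_0^\infty e^{-w\cosh\theta}\cosh2\theta\,d\theta=K_2(w)$, the second term is $-J$. This proves Eq. (19).

The bounds on $J$ in Eq. (2) follow from $\frac{w^3}{24}-\frac{w^5}{240}<\frac w2-\tanh\frac w2<\frac{w^3}{24}$, together with $\int_0^\infty w^2K_2\,dw=3\pi/2$ and $\int_0^\infty w^4K_2\,dw=15\pi/2$.

## IV. Quantum Treatment of the Bright Soliton

### A. The renormalized Hamiltonian

Quantizing Eq. (3) leads formally to

$$
H=H_0-\lambda\sum_{i<j<l}\delta(x_i-x_j)\delta(x_j-x_l),\qquad H_0=-\sum_{i=1}^N\partial_i^2,
$$

with $\lambda=2\pi^2|g|$. Each term is a point interaction in the plane of relative coordinates of three particles, so it must be renormalized [8]. We adapt the construction of Dell'Antonio, Figari and Teta [16].

For a triple $\tau$ of particles, let $\Theta_\tau$ restrict a wave function to the subspace where their coordinates have a common value $\zeta$. A charge is a square-integrable function $\xi(\zeta;x_4,\dots,x_N)$ that is symmetric in its last $n=N-3$ arguments. We write $\xi_\tau$ for the copy of $\xi$ attached to $\tau$. Multiplying three heat kernels gives, for $\tau=\{1,2,3\}$,

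$$
\Theta_\tau e^{-tH_0}\Theta_\tau^\dagger=\frac{e^{-tK}}{Zt},\qquad Z=4\sqrt3\,\pi,\qquad K=-\tfrac13\partial_\zeta^2-\sum_{i\ge4}\partial_i^2 . \tag{23}
$$

For $\mu>0$, integration against $te^{-\mu t}$ shows that

$$
\|\Theta_\tau(H_0+\mu)^{-1}\|\le(Z\mu)^{-1/2}. \tag{24}
$$

Integration against $e^{-\mu t}$ diverges logarithmically. This divergence is absorbed into $1/\lambda$, leaving an energy scale $B>0$.

The admissible wave functions are $\psi=\varphi+\mathcal G_\mu\xi$, where $\mathcal G_\mu\xi=(H_0+\mu)^{-1}\sum_\tau\Theta_\tau^\dagger\xi_\tau$. Here $\varphi\in H^1$ is symmetric and $\langle\xi,\ln(K+2)\xi\rangle<\infty$. Their energy is

$$
\mathcal E[\psi]=\|(H_0+\mu)^{1/2}\varphi\|^2-\mu\|\psi\|^2+\tbinom N3\Lambda_\mu[\xi], \tag{25}
$$

where, for a fixed $\tau$,

$$
\Lambda_\mu[\xi]=\frac1Z\Big\langle\xi,\ln\frac{K+\mu}B\,\xi\Big\rangle-\sum_{\tau'\ne\tau}O_{\tau'},\qquad
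O_{\tau'}=\big\langle\xi_\tau,\Theta_\tau(H_0+\mu)^{-1}\Theta_{\tau'}^\dagger\xi_{\tau'}\big\rangle .
$$

The decomposition of $\psi$ is unique, since no nonzero element of $H^{-1}$ is supported on finitely many subspaces of codimension two. The energy does not depend on $\mu$. This follows by substituting in Eq. (25) the resolvent identities

$$
\mathcal G_\mu\xi-\mathcal G_{\mu'}\xi=(\mu'-\mu)(H_0+\mu')^{-1}\mathcal G_\mu\xi,\qquad
\tbinom N3(\Lambda_\mu-\Lambda_{\mu'})[\xi]=(\mu-\mu')\langle\mathcal G_{\mu'}\xi,\mathcal G_\mu\xi\rangle .
$$

We define $E_N=\inf\mathcal E[\psi]/\|\psi\|^2$. For three particles $E_3=-B$, and by scaling $E_N/E_3$ is independent of $B$.

### B. Absence of collapse

We will prove that, for every $\mu>0$,

$$
\sum_{\tau'\ne\tau}|O_{\tau'}|\le\left(\frac{2N^2}{3\pi^2}+CN^{3/2}\right)\|\xi\|^2 . \tag{26}
$$

Since $2Z/(3\pi^2)=c_0$, this makes $\Lambda_\mu$ positive whenever $\ln(\mu/B)>c_0N^2+CN^{3/2}$, with a new constant $C$. Then $E_N\ge-\mu$, which is the right-hand inequality in Eq. (1).

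For such $\mu$, the form $\mathcal E+\mu\|\psi\|^2$ is equivalent to the complete norm $\|\varphi\|_{H^1}^2+\langle\xi,\ln(K+2)\xi\rangle$. Hence $\mathcal E$ is closed. It defines a self-adjoint Hamiltonian whose spectrum begins at $E_N$.

Steps (i) and (ii) below have close two-dimensional counterparts in Ref. [11]. Steps (iii) and (iv) replace the energy localization and the de Finetti input used there, and they supply the error bound.

**(i) Overlapping triples.** In momentum space,

$$
O_{\tau'}=\int\frac{d^Nk}{(2\pi)^2}\,\frac{\hat\xi_\tau^{\,*}\,\hat\xi_{\tau'}}{\mu+\sum_ik_i^2},
$$

where $\hat\xi_\tau$ depends on the momenta in $\tau$ only through their sum. Let $j$ be the smaller of $2$ and $|\tau'\setminus\tau|$. Choose $j$-element sets $I\subset\tau\setminus\tau'$ and $I'\subset\tau'\setminus\tau$, and use

$$
2|\hat\xi_\tau\hat\xi_{\tau'}|\le w|\hat\xi_\tau|^2+w^{-1}|\hat\xi_{\tau'}|^2,\qquad w=\prod_{i\in I'}|k_i|^{1/2}\prod_{i\in I}|k_i|^{-1/2}.
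$$

The two terms contribute equally. In the first, label the particles so that $I\subset\{1,2\}$, drop $k_3^2$ from the denominator, and integrate over $k_1,k_2$ at fixed $k_1+k_2+k_3$. With $\Delta=\mu+\sum_{i\ge4}k_i^2$, this integral converges and equals $C\Delta^{-j/4}$ by scaling. Thus, for every $\tau'\neq\tau$,

$$
|O_{\tau'}|\le C\,\Big\langle\xi,\prod_{i\in I'}\big(k_i^2/\Delta\big)^{1/4}\,\xi\Big\rangle . \tag{27}
$$

Hölder's inequality gives $\sum_{i\ge4}(k_i^2/\Delta)^{1/4}\le n^{3/4}$. The triples that overlap $\tau$ therefore contribute at most $CN^{3/2}\|\xi\|^2$ to Eq. (26).

**(ii) Disjoint triples.** If $\tau'$ is disjoint from $\tau$, write $H_0=h_\tau+h_{\tau'}+K'$, where $h_\tau$ is the relative kinetic energy within $\tau$. The three terms act on separate variables, so

$$
O_{\tau'}=\int_0^\infty dt\,e^{-\mu t}\Big\langle\Theta_{\tau'}e^{-t(h_{\tau'}+K'/2)}\xi_\tau,\ \Theta_\tau e^{-t(h_\tau+K'/2)}\xi_{\tau'}\Big\rangle .
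$$

The two vectors have equal norms, and $K=h_{\tau'}+K'$ on $\xi_\tau$. With $\xi_t=e^{-t(K+\mu)/2}\xi$, we get

$$
|O_{\tau'}|\le\int_0^\infty dt\,\big\|\Theta_{\tau'}e^{-th_{\tau'}/2}\xi_t\big\|^2 .
$$

The operator $\Theta_{\tau'}e^{-th_{\tau'}/2}$ is a Gaussian average over the relative coordinates of $\tau'$. Let $\gamma_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $z_i=\gamma_t(x_i-x)$. By Jensen's inequality, the squared norm is at most the expectation of $\int dx\prod_{i\in\tau'}z_i$ in the state $\xi_t$. The disjoint triples thus contribute at most

$$
\frac16\int_0^\infty\mathcal I_t[\xi_t]\,dt,\qquad
\mathcal I_t[\eta]=\Big\langle\eta,\int dx\sum_{i,j,l\ \rm distinct}z_iz_jz_l\;\eta\Big\rangle , \tag{28}
$$

where the indices run from $4$ to $N$.

**(iii) A many-body form of Eq. (5).** We claim that

$$
\mathcal I_t[\eta]\le\frac{4n^2}{\pi^2}\langle\eta,K\eta\rangle+2Y_t[\eta],\qquad
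Y_t[\eta]=2\sum_{j\ne l}\Big\langle\eta,\int dx\,z_j^2z_l\;\eta\Big\rangle . \tag{29}
$$

We treat each particle in the field of the others, in the spirit of Lévy-Leblond [17]. Let $U_i(x)$ be the sum of $z_jz_l$ over ordered pairs $j\ne l$ that do not contain $i$. Particle $i$ feels the potential $\gamma_t*U_i$, whose $L^{3/2}$ norm is at most that of $U_i$. With all other coordinates fixed, Hölder's inequality and Eq. (5) give

$$
\int(\gamma_t*U_i)|\eta|^2dx_i\le\left(\frac4{\pi^2}\int|\partial_i\eta|^2dx_i\right)^{1/3}\left(\int U_i^{3/2}dx\int|\eta|^2dx_i\right)^{2/3}.
$$

Since $U_i\le\sum_{j\ne l}z_jz_l\le(\sum_jz_j)^2$, we also have

$$
U_i^{3/2}\le\sum_{\rm distinct}z_{i'}z_jz_l+2\sum_{j\ne l}z_j^2z_l .
$$

We integrate over the other coordinates and sum over $i$, using Hölder's inequality again. This gives

$$
\mathcal I_t\le\left(\frac{4n^2}{\pi^2}\langle\eta,K\eta\rangle\right)^{1/3}(\mathcal I_t+Y_t)^{2/3}
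\le\frac13\cdot\frac{4n^2}{\pi^2}\langle\eta,K\eta\rangle+\frac23(\mathcal I_t+Y_t).
$$

As $\mathcal I_t$ is finite, Eq. (29) follows.

**(iv) Integration over $t$.** We have $\int_0^\infty\langle\xi_t,K\xi_t\rangle dt\le\|\xi\|^2$. The first term of Eq. (29) therefore contributes at most $2n^2\|\xi\|^2/(3\pi^2)$ to Eq. (28).

For the second term we use $z_j\le(2\pi t)^{-1/2}$ and the one-dimensional bound $\sup|\eta|^2\le\|\eta\|\|\eta'\|$ in the variable $x_j$. These give

$$
Y_t[\eta]\le Cn^{3/2}t^{-1/2}\|\eta\|\,\|K^{1/2}\eta\| .
$$

Split $\xi$ into orthogonal spectral pieces $\xi^{(m)}$ on which $4^m\le K+\mu<4^{m+1}$, and put $\varrho(x)=x^{1/4}e^{-x/2}$. Then

$$
\big(tY_t[\xi^{(m)}_t]\big)^{1/2}\le Cn^{3/4}\varrho(4^mt)\|\xi^{(m)}\| .
$$

The function $Y_t^{1/2}$ is a seminorm, and $\sum_m\varrho(4^mt)$ is bounded uniformly in $t$. The triangle and Schwarz inequalities give

$$
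tY_t[\xi_t]\le Cn^{3/2}\sum_m\varrho(4^mt)\|\xi^{(m)}\|^2 .
$$

Since $\int_0^\infty\varrho(x)\,dx/x$ is finite, $\int_0^\infty Y_t[\xi_t]\,dt\le Cn^{3/2}\|\xi\|^2$. This completes the proof of Eq. (26).

### C. Variational bound

We now prove the left-hand inequality in Eq. (1), using a soliton dressed with its zero-point fluctuations. Fix $\beta<-8E_B=4+8J$. By Eq. (21), there is a space $V$ and a normalized state $\Omega$, with finitely many quanta in $V$, such that

$$
\frac\beta8+\langle\Omega,H_B\Omega\rangle=-2\epsilon<0 .
$$

Both are independent of $N$. Following Ref. [18], we form a normalized $N$-particle state $\Psi$ by adding to each $m$-particle component of $\Omega$ another $N-m$ particles in the orbital $u_0$. We choose

$$
\lambda=\frac{3\pi^2(1-\beta/N)}{2(N-1)(N-2)} .
$$

Let us first compute the expectation of the formal Hamiltonian in this smooth state. Write the Bose field as $u_0a_0+b$, and let $\mathcal N=\int b^\dagger b$. Each factor of $a_0$ or $a_0^\dagger$ gives $\sqrt N\,[1+O(1/N)]$. The terms are grouped by their degree in $b$ and $b^\dagger$.

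- Degree zero gives $\frac18(N-\mathcal N)-\frac{\lambda}{2\pi^2}\binom{N-\mathcal N}3=\frac\beta8+\frac{\mathcal N}4+O(1/N)$.
- Degree one is $O(N^{-1/2})$, since the terms of order $\sqrt N$ cancel by Eq. (4) and the orthogonality of $b$ to $u_0$.
- Degree two gives $H_B-\mathcal N/4+O(1/N)$.
- Higher degrees are $O(\lambda N^{3/2})=O(N^{-1/2})$.

Consequently

$$
\langle\Psi,H_0\Psi\rangle-\lambda\tbinom N3\|\Theta_\tau\Psi\|^2=-2\epsilon+O(N^{-1/2}). \tag{30}
$$

To pass to the renormalized Hamiltonian, take $\mu=e^{\sqrt N}$ and choose $B$ so that $\ln(\mu/B)=Z/\lambda$. Our trial state is $\psi=\Psi+\mathcal G_\mu\xi$ with $\xi=\lambda\Theta_\tau\Psi$. Equation (25) gives

$$
\mathcal E[\psi]\le\langle\Psi,H_0\Psi\rangle-2\mu\,\mathrm{Re}\langle\Psi,\mathcal G_\mu\xi\rangle+\tbinom N3\Lambda_\mu[\xi].
$$

All orbitals of $\Psi$ lie in a fixed finite-dimensional space of Schwartz functions, so $\|(H_0+1)^2\Psi\|\le CN^2$. By Eq. (24) and the relation $K\Theta_\tau=\Theta_\tau(H_0-h_\tau)$, the norm $\|(K+1)\xi\|$ grows at most as a power of $N$.

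Any power of $N$ times $\mu^{-1/4}$ tends to zero. Using $\mu(H_0+\mu)^{-1}=1-(H_0+\mu)^{-1}H_0$ and Eq. (24), we therefore find

$$
\|\psi\|=1+o(1),\qquad \mu\langle\Psi,\mathcal G_\mu\xi\rangle=\lambda\tbinom N3\|\Theta_\tau\Psi\|^2+o(1).
$$

Next, $\ln(K+\mu)\le\ln\mu+K/\mu$, while Eq. (27) gives $|O_{\tau'}|\le C\mu^{-1/4}\langle\xi,(K+1)\xi\rangle$. Hence

$$
\tbinom N3\Lambda_\mu[\xi]\le\lambda\tbinom N3\|\Theta_\tau\Psi\|^2+o(1).
$$

Together with Eq. (30), these estimates show that $\mathcal E[\psi]\le-2\epsilon+o(1)$. Thus $E_N\le-\epsilon$ for large $N$, and

$$
\ln\frac{E_N}{E_3}\ge\frac Z\lambda-\sqrt N+\ln\epsilon=c_0\left[N^2+(\beta-3)N\right]-O(\sqrt N).
$$

Since $\beta$ can be taken arbitrarily close to $4+8J$, Eq. (1) is proved.

## V. Comments

The fluctuations about the bright soliton of Ref. [2] are exactly solvable. Equations (12), (15) and (16) give the modes, the determinant and the scattering amplitudes. Unlike its integrable counterpart, this soliton reflects quasiparticles at every wave number.

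The collapse that occurs classically for $N^2|g|>3/4$ is absent in the renormalized quantum theory. The soliton nevertheless fixes the leading behavior of the energy, through the sharp constant in Eq. (5). Equation (1) also shows that the correction anticipated in Ref. [8] is present: for large $N$ it is positive and exceeds $9c_0N/8$.

Bogoliubov theory suggests that $c_0(1+8J)$ is the exact coefficient of $N$, but we have proved this only as a lower bound. A matching upper bound would require improving the $O(N^{3/2})$ error in Sec. IV B. We have also not shown that $E_N$ is attained by a normalizable state in the center-of-mass frame, or that the density of such a state approaches the soliton profile.
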